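\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{color}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\tdef}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\horiz}{\begin{center}\rule{0.3\textwidth}{0.5pt}\end{center}}
\renewcommand{\S}{\mathrm{S}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\symg}{\mathfrak{S}}

\title{A phase transition for $t$-stack sortable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1990, West asked how many permutations of length $n$ are sorted by $t$ passes through a stack. For $t=2$, the answer is known and is explained by bijections with planar maps and fighting fish, but little is known for general $t$. In this article, we estimate this number throughout the range $t\le n/\log n$, and we show that these permutations undergo a phase transition at $t\approx\sqrt n$. For $t\gg n^{1/2}$, a random $t$-stack sortable permutation looks uniform at large scale. For $n^{1/3}\ll t\ll n^{1/2}$, it is almost \emph{decreasing}, and the number of such permutations is $(t^2/e)^n(n/t^2)^{-(1/2+o(1))t^2}$. The proofs use a new decomposition of $t$-stack sortable permutations into tableaux and a word.
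\end{abstract}

\horiz

\section{Introduction}

In \cite{west}, West introduced the \emph{$t$-stack sortable permutations}, those which become increasing after $t$ passes through a stack. We denote by $W_t(n)$ their number in the symmetric group $\symg_n$. The numbers $W_1(n)$ are the Catalan numbers, and Zeilberger \cite{zeilberger} proved that
\[
W_2(n)=\frac{2}{(n+1)(2n+1)}\binom{3n}{n}.
\]
The case $t=2$ is now well understood. In particular, Fang \cite{fang} gave a recursive decomposition of two-stack sortable permutations, from which he derived a bijection with fighting fish and the algebraicity of a refined generating function. No such description is available for general $t$. The two basic questions, how many $t$-stack sortable permutations there are and what they look like, have mostly been studied for $t\le3$ and for $t$ of order $n$.

Here we address the wide range in between. We write $f\ll g$ for $f=o(g)$. Our first result is enumerative.

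\begin{thm} \label{thm:count}
  Let $n\to\infty$ and $t=t(n)$.
  \begin{enumerate}
  \item[(a)] If $n^{1/2}\le t\le n/\log n$, then $W_t(n)=n!\,\exp\bigl(-\Theta(n^2/t^2)\bigr)$.
  \item[(b)] If $n^{1/3}\ll t\ll n^{1/2}$, then
  \[
  W_t(n)=\left(\frac{t^2}{e}\right)^{n}\exp\left(-\Bigl(\frac12+o(1)\Bigr)\,t^2\log\frac{n}{t^2}\right).
  \]
  \item[(c)] If $2\le t\le n^{1/3}$, then $W_t(n)=\bigl(t^2/e+O(t\log t)\bigr)^n$.
  \end{enumerate}
\end{thm}

The change of behavior at $t\approx\sqrt n$ can be seen on the permutations themselves. For $\pi\in\symg_n$, let $\mu_\pi$ be the uniform probability measure on the $n$ points $(i/n,\pi(i)/n)$. Our main result is the following.

\begin{thm} \label{thm:shape}
  Let $\pi$ be uniformly distributed among the $t$-stack sortable permutations of length $n$. As $n\to\infty$, the measure $\mu_\pi$ converges weakly, in probability,
  \begin{enumerate}
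  \item[(a)] to the uniform measure on the square $[0,1]^2$ if $t\gg n^{1/2}$;
  \item[(b)] to the uniform measure on the antidiagonal $x+y=1$ if $n^{1/3}\ll t\ll n^{1/2}$.
  \end{enumerate}
\end{thm}

The proportion of inverted pairs thus tends to $1/2$ in the first case, and to $1$ in the second. Conditioning a permutation to be quickly sorted therefore pushes it as far as possible from the identity. This contrasts with the case $t=1$, where a random sortable permutation stays close to the main diagonal \cite{hrs}.

The leading term $(t^2/e)^n$ does not determine the shape. It is also reached by direct sums of many blocks of size much larger than $t^2$, and these lie along the diagonal. What decides is the second term in Theorem~\ref{thm:count}(b). To obtain it, we encode a $t$-stack sortable permutation by a sequence of tableau shapes and a word on $t$ letters. The word must satisfy a ballot condition near its end, and another one after each long period during which entries accumulate in the stacks. Each condition costs a factor $(n/t^2)^{-(1/4+o(1))t^2}$. A typical permutation thus has a single long period of accumulation, and this forces it to be almost decreasing.

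\section{Preliminaries and previous work}

The \tdef{stack-sorting operator} $\S$ acts on sequences of distinct integers. It fixes the empty sequence, and satisfies $\S(A\cdot m\cdot B)=\S(A)\cdot\S(B)\cdot m$ when $m$ is the largest entry, where the dot denotes concatenation. Equivalently, the entries go one by one through a stack. An arriving entry first pops all smaller entries and is then pushed, and the stack is emptied at the end. A permutation $\pi$ is \tdef{$t$-stack sortable} if $\S^t(\pi)$ is increasing.

The case $t=1$ goes back to Knuth \cite{knuth}. For $t=3$, Defant \cite{defant-count} gave a polynomial-time recurrence, and the growth rate was estimated to be $9.6996\ldots$ in \cite{deg}. For general fixed $t$, the published bounds on the growth rate $\lim_n W_t(n)^{1/n}$ are $(\sqrt t+1)^2$ from below \cite{defant-count} and $(t+1)^2$ from above, the latter coming from $W_t(n)\le(t+1)^{2n}$ (see \cite{bona}). At the other end, there are exact formulas for $t\ge n-4$ \cite{west,cds}. The number of passes needed by a uniform permutation is of order $n$, and its average was studied in \cite{defant-average,zhang-average}. Theorem~\ref{thm:count}(a) describes the lower tail of this number.

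The work closest to ours is that of Zhang \cite{zhang}, building on \cite{defant-average}. He associated a tableau of composition shape with each permutation ending in its least entry, and counted the permutations with a given tableau by a product of hook lengths. He also reduced the sortability of a general permutation to that of such subpermutations. Proposition~\ref{prop:criterion} and the case $A=\emptyset$ of Proposition~\ref{prop:extend} below are his results in a different language. We prove them again because we need a relative version. Our way of following a tableau along a lattice path is inspired by Fomin's growth diagrams \cite{fomin}.

We will need two estimates on the number $f^\lambda$ of standard Young tableaux of shape $\lambda$. They are crude versions, uniform in the number of rows, of estimates of Regev \cite{regev}. Recall that, for $\lambda=(\lambda_1,\ldots,\lambda_d)$ and $l_i=\lambda_i+d-i$, we have
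\begin{equation} \label{eq:frobenius}
  f^\lambda=|\lambda|!\;\frac{\prod_{i<j}(l_i-l_j)}{\prod_i l_i!}.
\end{equation}

\begin{prop} \label{prop:young}
  Let $d\ge2$ and $k=\binom d2$.
  \begin{enumerate}
  \item[(i)] If $m\ge d^2$, then the sum of $f^\lambda$ over the partitions of $m$ with at most $d$ parts is at most $(m+1)^d\,d^m\,(4d^2/m)^{k/2}$.
  \item[(ii)] If $\nu$ has $d$ parts, all in $[A,A+G]$, with $d\le A$ and $G\le A$, then
  \[
  f^\nu\ge d^{|\nu|}\,(d/A)^k\exp\bigl(-dG^2/A-O(d^2+d\log A)\bigr).
  \]
  \end{enumerate}
\end{prop}
\begin{proof}
  For (i), let $m'=m+k\le2m$ and $D=\sum_i|l_i-m'/d|$. The entropy bound for multinomial coefficients and Pinsker's inequality give $m'!/\prod_i l_i!\le d^{m'}e^{-D^2/2m'}$. The inequality of means gives $\prod_{i<j}(l_i-l_j)\le(2D/d)^k$. Since $m!/m'!\le m^{-k}$ and $D^ke^{-D^2/2m'}\le(km')^{k/2}\le(d^2m)^{k/2}$, we get $f^\lambda\le d^m(4d^2/m)^{k/2}$. There are at most $(m+1)^d$ terms.

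  For (ii), we have $\prod_{i<j}(l_i-l_j)\ge\prod_{i<j}(j-i)=d^ke^{-O(d^2)}$ and $l_i!\le\nu_i!\,(3A)^{d-i}$. Furthermore, bounding relative entropy by the $\chi^2$-distance, we have $|\nu|!/\prod_i\nu_i!\ge(|\nu|+1)^{-d}d^{|\nu|}e^{-dG^2/A}$.
\end{proof}

\section{Levels and tableaux}

We place infinitely many stacks in series, an entry popped from stack $c$ arriving immediately at stack $c+1$. We \tdef{feed} the entries of a sequence one by one to stack $1$. The \tdef{level} of an entry is the index of the stack holding it.

\begin{prop} \label{prop:feed}
  Suppose that $y_1$ is fed. As long as possible, let $y_{c+1}$ be the largest entry smaller than $y_c$ that had level at most $c$ before the feeding. Then $y_c$ ends at level $c$ for each $c$, and no other entry moves.
\end{prop}
\begin{proof}
  By induction on $c$, stack $c+1$ receives, in increasing order, all entries smaller than $y_c$ from stacks $1,\ldots,c$. It keeps the largest of them, which is $y_{c+1}$. It passes on the others in increasing order, together with its own entries smaller than $y_{c+1}$.
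\end{proof}

In other words, we start a counter at $1$ and scan the entries smaller than $y_1$ in decreasing order. When an entry has a level not exceeding the counter, we increment the counter and give its new value to the entry as level. In particular, the moves of an entry do not depend on smaller entries.

The \tdef{width} of a sequence is the largest level once all its entries have been fed. It does not increase when we delete the last entry or the smallest entry.

\begin{prop} \label{prop:criterion}
  A permutation $\pi$ is $t$-stack sortable if and only if, for every $i$, the entries preceding $\pi(i)$ and larger than $\pi(i)$ form a sequence of width at most $t$.
\end{prop}
\begin{proof}
  If we empty the stacks by feeding $n+1,n+2,\ldots$ after $\pi$, then the entries of $\pi$ arrive at stack $t+1$ in the order $\S^t(\pi)$. By the previous proof, when an entry arrives there, all smaller entries already fed have arrived before it. Hence $\S^t(\pi)$ has an inversion if and only if some entry is fed while a larger one has level greater than $t$.
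\end{proof}

A \tdef{shape} is a composition $\alpha$, drawn as left-justified rows from top to bottom. We write $|\alpha|$ for its number of cells and $h_c(\alpha)$ for the number of cells in column $c$, so that $h_1(\alpha)\ge h_2(\alpha)\ge\cdots$. A cell is \tdef{removable} if it is the last of its row and the lowest of its column. A \tdef{tableau} is a filling of a shape that decreases along the rows and down the columns.

Given a sequence, we put each entry in the column given by its final level, and in the row $R$ such that the $R$-th feeding was the last to move it. We count $y_1$ as moved by its own feeding. Empty rows are ignored when we speak of the shape. For instance, $(3,5,2,4)$ gives the two rows $(5,3)$ and $(4,2)$, while $(3,2,4)$ gives the single row $(4,3,2)$.

This filling is a tableau, by induction on the length. Indeed, a feeding moves an entry of level $c$ exactly when $y_c$ exists and is larger than it. Therefore:
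\begin{equation} \label{eq:closed}
  \text{if a feeding moves an entry, it also moves those below it and those to its right.}
\end{equation}
What remains is a tableau, to which the row $(y_1,y_2,\ldots)$ is appended. A tableau is determined by its shape and its \tdef{level word}, which lists the levels of the entries by decreasing value.

Let $k_R$ be the number of entries moved by the $R$-th feeding. We call $R$ a \tdef{record} if $k_R\ge k_{R'}$ for all $R'>R$. Cutting the sequence after each record, we obtain its \tdef{segments}.

\begin{prop} \label{prop:segments}
  The feedings of a segment only move entries of this segment, and the records are the non-empty rows that are at least as long as all later rows. Furthermore, suppose that a new smallest entry is inserted.
  \begin{enumerate}
  \item[(i)] If it is inserted at the end, it forms a new row.
  \item[(ii)] If it is inserted just before position $R_0$, it is appended to the row of the first record $R\ge R_0$, and it is not itself a record.
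  \end{enumerate}
  In both cases, no non-record becomes a record.
\end{prop}
\begin{proof}
  Consider the first feeding after the $R$-th that moves one of the first $R$ entries, say from level $c$. If $c\ge k_R$, it moves more than $k_R$ entries. If $c<k_R$, then by \eqref{eq:closed} it moves the last entry of row $R$, and we have the same conclusion. Hence no later feeding moves any of the first $R$ entries if $R$ is a record, and row $R$ then has length $k_R$. Since every non-record $R$ is followed by a record $R'$ with $k_{R'}>k_R$, the first two claims follow.

  A new smallest entry is always scanned last. In case (ii), it is thus moved by the feedings at which $k_{R_0},k_{R_0+1},\ldots$ has a strict left-to-right maximum, and these values are incremented. The last such feeding is the first record $R\ge R_0$. The remaining claims follow.
\end{proof}

For a cell in column $c\ge2$, consider the rows met by going up from its row, until just before the first row of length at least $c-1$. The \tdef{hook} of the cell is $c-1$ plus the total length of these shorter rows. Cells in column $1$ have hook $1$. We denote by $w(\alpha)$ the product of the hooks of $\alpha$. For a partition $\lambda$, we have $w(\lambda)=\prod_i(\lambda_i-1)!$.

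\begin{prop} \label{prop:extend}
  In the tableau of $A\cdot B$, let $\gamma$ be the shape of the rows created by feeding $B$.
  \begin{enumerate}
  \item[(i)] Each entry of $A$ lying in $\gamma$ is in the top cell of a column of $\gamma$. In the tableau of $A$, these entries can be deleted in increasing order, each from a removable cell.
  \item[(ii)] Given $A$, the set of entries of $B$ and the filling of $\gamma$, there are at most $w(\gamma)$ possibilities for $B$. If $A$ is empty, every tableau of shape $\gamma$ is obtained exactly $w(\gamma)$ times.
  \end{enumerate}
\end{prop}
\begin{proof}
  We build $A\cdot B$ by inserting its entries in decreasing order, using Proposition~\ref{prop:segments}. If an entry of $A$ ends in $\gamma$, it is appended to the first record among the positions of $B$. This is a longest row of the current $\gamma$, so the entry opens a new column of $\gamma$. The second part of (i) follows from \eqref{eq:closed}.

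  An entry of $B$ ends in column $1$ only if it is inserted at the end. To end in column $c\ge2$ of row $R$, it must be inserted just before an entry of $B$ in the segment of $R$. These entries occupy cells of $\gamma$ in this segment. The number of such cells is the hook of the new cell, since the other rows of the segment never grow again. This proves the upper bound.

  If $A$ is empty, all these places are available. Moreover, every tableau is obtained. Indeed, its smallest entry lies in a removable cell, which either forms the last row or leaves a record when deleted.
\end{proof}

\section{Generating function}

We now consider shapes whose rows have length at most $t$. We define the \tdef{irregularity} of such a shape by
\[
\irr(\alpha)=\sum_i\min(\alpha_i,\,t-\alpha_i),
\]
and we set
\[
\tau=\frac te+\log_2t+12,\qquad Q=t\tau=\frac{t^2}{e}+O(t\log t).
\]
The following estimate bounds the total weight of shapes, and it also shows that irregular shapes are exponentially rare.

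\begin{prop} \label{prop:weights}
  With $\kappa=1/100$, we have
  \[
  \sum_\alpha w(\alpha)\,\tau^{-|\alpha|}\,e^{\kappa\irr(\alpha)}\le2,
  \]
  where the sum is over all shapes with rows of length at most $t$. In particular, at most $2Q^n$ permutations of length $n$ have width at most $t$.
\end{prop}
\begin{proof}
  Let $\theta_c=e^{\kappa\min(c,t-c)}$. Let $F_c(y)$ be the sum of $w(\alpha)y^{|\alpha|}$ over the shapes whose last row has length $c$ and whose other rows are shorter, with an extra factor $\theta_\ell$ for each of these other rows of length $\ell$. These are the shapes of segments. Since $w$ is multiplicative over segments, the sum to be bounded is $\prod_{c=1}^t(1-\theta_cF_c(1/\tau))^{-1}$.

  Deleting the last cell of a segment ending in length $c+1$, we get a non-empty sequence of segments ending in length $c$. The hook of the deleted cell is the size of the last of them. Hence
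  \[
  F_1=y,\qquad F_{c+1}=\frac{y^2F_c'}{1-\theta_cF_c}.
  \]
  We write $F_c(1/z)=\int_0^\infty e^{-zu}f_c(u)\,du$ term by term, with $f_c\ge0$. The recurrence becomes
  \begin{equation} \label{eq:conv}
    f_1=1,\qquad f_{c+1}(u)=u\sum_{k\ge1}\frac{\theta_c^{k-1}}{k}f_c^{*k}(u),
  \end{equation}
  where $f_c^{*k}$ is a convolution power. We now define
  \[
  \Lambda_c(u)=\begin{cases}-\kappa c&\text{if }u<2,\\ \kappa(t-c)\bigl(\lfloor u/2\rfloor-1\bigr)&\text{if }u\ge2.\end{cases}
  \]
  We claim that
  \begin{equation} \label{eq:superadd}
    (k-1)\log\theta_c+\Lambda_c(u_1)+\cdots+\Lambda_c(u_k)\le\Lambda_c(u_1+\cdots+u_k).
  \end{equation}
  Indeed, $\log\theta_c+\Lambda_c(u)\le\kappa(t-c)\lfloor u/2\rfloor$ for all $u>0$. It suffices to apply this to all $u_i$ but a largest one.

  Let $c_0=\lceil\log_2t\rceil+1$ and $\beta_c=10+\min(c,c_0)$, and set
  \[
  N_c=\int_0^\infty f_c(u)\exp\bigl(-(c/e+\beta_c)u-\Lambda_c(u)\bigr)\,du.
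  \]
  By \eqref{eq:conv} and \eqref{eq:superadd}, we have $N_{c+1}\le\rho_c\sum_kN_c^k/k\le\rho_cN_c/(1-N_c)$, where
  \[
  \rho_c=\sup_{u>0}\;u\exp\bigl(-u/e-(\beta_{c+1}-\beta_c)u+\Lambda_c(u)-\Lambda_{c+1}(u)\bigr).
  \]
  The function $u/e-\log u$ is non-negative. It exceeds $\kappa$ for $u<2$, and it exceeds $\kappa(u/2-1)$ for $u\ge4$. Thus $\rho_c\le1$ for all $c$. For $c<c_0$, the extra factor $e^{-u}$ gives $\rho_c\le e^{\kappa-1}<0.38$.

  Since $N_1\le e^\kappa/11<0.1$, we get $N_c\le0.1\cdot2^{1-c}$ for $c\le c_0$, so that $N_{c_0}\le1/(10t)$. After that, $1/N_c$ decreases by at most $1$ at each step, and $N_c\le1/(9t)$. Therefore $\sum_{c\le t}N_c\le1/2$.

  Finally, we have $\log\theta_c+\Lambda_c(u)\le(t-c)u/e$ and $\tau\ge t/e+\beta_c$. Hence $\theta_cF_c(1/\tau)\le N_c$, and the product is at most $2$. The last claim follows from Proposition~\ref{prop:extend}, as there are at most $t^n$ level words.
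\end{proof}

This is enough to treat large values of $t$.

\begin{proof}[Proof of Theorems~\ref{thm:count}(a) and~\ref{thm:shape}(a)]
  Let $K=n/t$, so that $\log n\le K\le\sqrt n$. We start with the lower bound. Let $d=\lceil2K\rceil\le3t$ and $\lambda_i=\lceil t-it/(2d)\rceil$ for $1\le i\le d$. We have $|\lambda|\ge n$. By Proposition~\ref{prop:criterion}, permutations of width at most $t$ are $t$-stack sortable. Deleting the last entry preserves sortability, so $W_t(n)/n!$ is non-increasing in $n$. With Proposition~\ref{prop:extend} and \eqref{eq:frobenius}, we get
  \[
  \frac{W_t(n)}{n!}\ge\frac{f^\lambda w(\lambda)}{|\lambda|!}=\prod_i\frac1{\lambda_i}\prod_{i<j}\frac{\lambda_i-\lambda_j+j-i}{\lambda_i+j-i}\ge t^{-d}\prod_{i<j}\frac{j-i}{8d}=e^{-O(K^2)}.
  \]

  For the upper bound, we first show that, if $K=n/t\to\infty$ and $K\le\sqrt n$, then a uniform permutation has width at most $t$ with probability $e^{-\Omega(K^2)}$. Let $m=\lfloor\varepsilon K^2\rfloor$ for a small constant $\varepsilon\le1/64$, and let $t'=\lfloor64m/K\rfloor$. Consider the subsequence of the $m$ largest entries. We call one of its segments \emph{light} if it has at most $t'$ entries, and \emph{heavy} otherwise.

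  By Proposition~\ref{prop:segments}, deleting the heavy segments does not affect the moves in the light ones, so these form a sequence of width at most $t'$. We apply Proposition~\ref{prop:weights} to $t'$, for which $Q\le14t'^2$. The probability that the light segments contain at least $m/2$ entries is then at most
  \[
  \sum_{k\ge m/2}\binom mk^2\,2(14t'^2)^k\,\frac{(m-k)!}{m!}\le2\cdot4^m\sum_{k\ge m/2}\bigl(14e\cdot64^2\varepsilon\bigr)^k\le e^{-m},
  \]
  provided that $\varepsilon$ is small enough.

  Otherwise, there are at most $K/64$ heavy segments, and they contain more than $m/2$ entries. We now insert the other $n-m$ entries in decreasing order. Consider a segment with last entry $z$, and the gaps just before its entries. By Proposition~\ref{prop:segments}, these gaps never contain a record, and no entry of the segment other than $z$ ever becomes one. Each insertion in these gaps thus increments the maximum of $k_R$ over the positions from $z$ onwards. If the final width is at most $t$, then the gaps of all heavy segments receive at most $tK/64=n/64$ entries in total. The numbers of entries received by the $m+1$ gaps are exchangeable, and independent of the order of the $m$ largest entries. So this probability is at most the probability that $\lceil m/2\rceil$ of the $m$ largest entries are among the first $n/64+m\le n/32$ positions. The latter is at most $2^m32^{-m/2}\le e^{-m}$, which proves our claim.

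  With probability $1-e^{-\Omega(n)}$, a uniform permutation has an entry at most $n/2$ in its second half, and at least $n/5$ entries larger than $n/2$ in its first half. Given their number, the latter entries are in uniform order. If the permutation is $t$-stack sortable, they have width at most $t$ by Proposition~\ref{prop:criterion}. This proves Theorem~\ref{thm:count}(a).

  If $t\gg\sqrt n$, we deduce that $W_t(n)\ge n!\,e^{-o(n)}$, as $W_t(n)$ is non-decreasing in $t$. For a uniform permutation, the $\mu_\pi$-measure of a given rectangle differs from its area by a given positive amount with probability $e^{-\Omega(n)}$, by Hoeffding's inequality for the hypergeometric distribution. Theorem~\ref{thm:shape}(a) follows.
\end{proof}

\section{A decomposition of $t$-stack sortable permutations}

We fix $0<\eta\le1/200$, and we set $\delta=\eta/1000$ and $s=\lfloor\delta t^2\rfloor$. From now on, $t$ is large enough in terms of $\eta$, and implicit constants may depend on $\eta$.

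Let $\pi\in\symg_n$ be $t$-stack sortable. We denote by $\pi[p,v]$ the subsequence of its first $p$ entries formed by those larger than $v$. Let $m(p)=\min\{\pi(i):i>p\}$, with $m(n)=n+1$. The \tdef{boundary} of $\pi$ is the lattice path from $(0,0)$ to $(n,n)$ which, for $p=1,\ldots,n$, makes one horizontal step and then goes up to $(p,m(p)-1)$. At every point $(p,v)$ of the boundary, we have:
\begin{itemize}
\item all values at most $v$ are among the first $p$ entries;
\item $\pi[p,v]$ has width at most $t$.
\end{itemize}
For the second property, let $i\ge p$ be the position of $m(p-1)$, so that $v\ge\pi(i)-1$. The sequence $\pi[i,\pi(i)-1]$ has width at most $t$ by Proposition~\ref{prop:criterion}, since its last entry moves no other entry. We obtain $\pi[p,v]$ from it by deleting last entries and smallest entries.

We cut the boundary into $M=\lceil n/s\rceil$ \tdef{pieces} of $2s$ steps, the last one possibly being shorter. Piece $j$ goes from $(p_{j-1},v_{j-1})$ to $(p_j,v_j)$, with $a_j$ horizontal steps and $b_j$ vertical steps. An entry is \tdef{loose} in piece $j$ if its position is in $(p_{j-1},p_j]$ and its value is in $(v_{j-1},v_j]$. Let $r_j$ be the number of such entries.

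We set $\Sigma_j=\pi[p_j,v_j]$. The sequences $\Sigma_0$ and $\Sigma_M$ are empty, and every entry that is not loose belongs to some $\Sigma_j$. We go from $\Sigma_{j-1}$ to $\Sigma_j$ in two steps, which we record as follows.
\begin{enumerate}
\item We delete the $b_j-r_j$ smallest entries. We write down their levels, by increasing value.
\item We feed $a_j-r_j$ new entries. This creates new rows, forming a shape $\gamma_j$, and it moves some old entries into these rows. Let $S_j$ be the set of columns of $\gamma_j$ whose top cell holds an old entry. We write down the former levels of these old entries, by increasing value.
\end{enumerate}
By Proposition~\ref{prop:extend}(i), we have $|\gamma_j|=a_j-r_j+|S_j|$. The \tdef{skeleton} of $\pi$ is $\sigma=(a_j,b_j,r_j,\gamma_j,S_j)_{1\le j\le M}$. The \tdef{word} of $\pi$ is the concatenation of all the levels written down. It has $\sum_j|\gamma_j|$ letters in $\{1,\ldots,t\}$.

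Given a skeleton, we read a word as follows, starting from the empty shape. For each $j$, we read $b_j-r_j+|S_j|$ letters, each letter $c$ deleting the lowest cell of column $c$, and we then append the rows of $\gamma_j$. The word is \tdef{legal} if each of these cells exists and is removable, and if the final shape is empty. The word of $\pi$ is legal by Proposition~\ref{prop:extend}(i). We denote by $P(\sigma)$ the probability that a uniform word of length $\sum_j|\gamma_j|$ is legal.

\begin{prop} \label{prop:encode}
  The number of $t$-stack sortable permutations with a given skeleton and a given word is at most $\prod_jw(\gamma_j)\,(a_jb_j)^{r_j}/r_j!$.
\end{prop}
\begin{proof}
  There are at most $\binom{a_j}{r_j}\binom{b_j}{r_j}r_j!\le(a_jb_j)^{r_j}/r_j!$ ways to place the loose entries of piece $j$. It remains to recover the pattern of the other entries.

  We first recover the level words of the $\Sigma_j$ backwards, starting from the empty $\Sigma_M$. In $\Sigma_j$, column $c$ of $\gamma_j$ is filled by the $h_c(\gamma_j)$ smallest entries of level $c$. We thus know the filling of $\gamma_j$. The set $S_j$ tells us which of its entries are old, and the word gives their former levels. It also gives the levels of the entries deleted in the first step, which are smaller than all entries of $\Sigma_j,\Sigma_{j+1},\ldots$. We thus know the level word of $\Sigma_{j-1}$.

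  In this way we learn the relative values of all entries that are not loose, and the piece in which each of them is fed. We now go forwards. By Proposition~\ref{prop:extend}(ii), given $\Sigma_{j-1}$, there are at most $w(\gamma_j)$ possible orders for the entries fed in piece $j$.
\end{proof}

The loose entries are numerous only if horizontal and vertical steps are mixed along the boundary. We now show that such mixing makes legal words rare. We set
\[
X=\sum_{j<M}\min(a_j,b_{j+1}),\qquad I=\sum_j\irr(\gamma_j),\qquad r=\sum_jr_j.
\]

\begin{prop} \label{prop:mixing}
  For the skeleton $\sigma$ of a $t$-stack sortable permutation, we have
  \[
  \sum_j\min(a_j,b_j)\le2X+2s,\qquad P(\sigma)\le\exp\bigl(-X/15+I+r\bigr).
  \]
\end{prop}
\begin{proof}
  Let $x_j=\min(a_j,b_{j+1})$ and $m_j=\min(b_j,s)$. For $j<M$, we have $a_j+b_j=2s$, and it follows that
  \[
  \min(a_j,b_j)\le x_j+(m_j-m_{j+1})_+,\qquad(m_{j+1}-m_j)_+\le x_j.
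  \]
  The total decrease of the sequence $(m_j)$ exceeds its total increase by at most $s$, and the last piece contributes at most $s$. This gives the first inequality.

  Now let $j<M$ and $g=|\gamma_j|$, so that $a_j-r_j\le g\le2s+t$. If $\irr(\gamma_j)\ge g/8$, then $x_j\le8\irr(\gamma_j)+r_j$.

  Otherwise, the rows of $\gamma_j$ of length at most $2t/3$ contain fewer than $g/4$ cells. Hence $\gamma_j$ has more than $g/6$ cells in the columns beyond $t/2$. While one of these cells remains, a legal letter $c\le t/2$ must delete a removable cell of $\gamma_j$. The removable cells lie in rows of distinct lengths, so $\gamma_j$ has at most $\sqrt{2g}\le t/8$ of them. Therefore each of the first $\min(\lceil g/6\rceil,\,b_{j+1}-r_{j+1})$ letters of piece $j+1$ has at most $2t/3$ legal values, whatever the previous letters are. The number of these letters is at least $(x_j-r_j-r_{j+1})/6$.

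  Since $\log(3/2)/6>1/15$, we conclude that $-\log P(\sigma)\ge(X-8I-2r)/15$.
\end{proof}

We can now state our main estimate, in which we write $Z(\sigma)=X+I+r$.

\begin{prop} \label{prop:master}
  Let $n\ge t^2$, and let $\mathcal A$ be a set of skeletons of $t$-stack sortable permutations of length $n$. The number of such permutations whose skeleton is in $\mathcal A$ is at most
  \[
  \left(\frac{t^2}{e}\right)^{n}\exp\left(O\Bigl(t^2+\frac{n\log t}{t}\Bigr)\right)\max_{\sigma\in\mathcal A}\;P(\sigma)^{1-\eta}\,e^{-\eta Z(\sigma)/30}.
  \]
\end{prop}
\begin{proof}
  We have $\sum_j|\gamma_j|\le n-r+tM$ and $Q=t\tau$. By Proposition~\ref{prop:encode}, the number of permutations with skeleton $\sigma$ is thus at most
  \[
  Q^{n+tM}\,P(\sigma)\prod_jw(\gamma_j)\tau^{-|\gamma_j|}\,\frac{(a_jb_j/Q)^{r_j}}{r_j!}.
  \]
  With $\xi_j=e\,a_jb_j/Q$, we rewrite this as
  \[
  Q^{n+tM}\;P(\sigma)\exp\Bigl(-\kappa I-r+\sum_j\xi_j\Bigr)\;\prod_j\Bigl(w(\gamma_j)\tau^{-|\gamma_j|}e^{\kappa\irr(\gamma_j)}\Bigr)\Bigl(e^{-\xi_j}\frac{\xi_j^{r_j}}{r_j!}\Bigr).
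  \]
  By Proposition~\ref{prop:weights}, the sum of the last product over all skeletons is at most $\bigl(2\cdot2^t(2s+1)\bigr)^M$. Since $M=O(n/t^2)$, this sum multiplied by $Q^{n+tM}$ is at most $(t^2/e)^n\exp(O(n\log t/t))$.

  We also have $\xi_j\le e^2a_jb_j/t^2\le15\delta\min(a_j,b_j)$. Proposition~\ref{prop:mixing} then gives $\sum_j\xi_j\le0.03\,\eta X+t^2$, and also $P(\sigma)^\eta\le\exp(-\eta X/15+\eta I+\eta r)$. As $\eta\le\kappa/2$, we get
  \[
  P(\sigma)\exp\Bigl(-\kappa I-r+\sum_j\xi_j\Bigr)\le e^{t^2}P(\sigma)^{1-\eta}e^{-\eta Z(\sigma)/30}.\qedhere
  \]
\end{proof}

\section{Enumeration and limit shape}

We write $\omega=n/t^2$. We first record a lower bound, valid for $\omega\ge1$. Let $K=\lfloor n/t\rfloor$. Appending larger entries in increasing order preserves sortability, so $W_t(n)\ge W_t(Kt)$. By Proposition~\ref{prop:extend}, the rectangular shape with $K$ rows of length $t$ accounts for $f^{(t^K)}(t-1)!^K$ permutations. Applying Proposition~\ref{prop:young}(ii) to the transposed rectangle, we obtain
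\begin{equation} \label{eq:lower}
  W_t(n)\ge\left(\frac{t^2}{e}\right)^{n}\exp\left(-\frac{t^2}{2}\log\omega-O\Bigl(t^2+t\log n+\frac{n\log t}{t}\Bigr)\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:count}(c)]
  For bounded $t$, it suffices to use $1\le W_t(n)\le(t+1)^{2n}$. For large $t$ and $\omega\ge t$, all terms in the exponentials of \eqref{eq:lower} and of Proposition~\ref{prop:master}, taken with $\eta=1/200$, are $O(n\log t/t)$.
\end{proof}

In the rest of this section, we assume that $\omega\to\infty$ and $\omega=o(t)$. All statements are meant for $n$ large enough. Note that
\begin{equation} \label{eq:small}
  t^2+t\log n+\frac{n\log t}{t}=o(t^2\log\omega),\qquad tM=o(t^2).
\end{equation}
We set $L=\lfloor t^2\omega^{1-3\eta}\rfloor$, and we let $J$ be the set of integers in $(\eta t,(1-2\eta)t]$. The next proposition gives the cost of one ballot condition.

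\begin{prop} \label{prop:ballot}
  Let $(x_c)_{c\in J}$ be a non-increasing sequence of integers whose extreme terms differ by $O(t\log\omega)$. Consider a uniform word of length $L$ on $\{1,\ldots,t\}$, and let $N_c(i)$ be the number of letters $c$ among its first $i$ letters. The probability that $(x_c-N_c(i))_{c\in J}$ is non-increasing for every $i\le L$ is at most
  \[
  q=\exp\bigl(-(1/4-3\eta)\,t^2\log\omega\bigr).
  \]
\end{prop}
\begin{proof}
  Let $d=|J|=(1-3\eta)t+O(1)$, and let $m$ be the number of letters lying in $J$. We have $m<L/2$ with probability $e^{-\Omega(L)}$, which is negligible. We thus condition on a value $m\ge L/2$.

  Let $A=\lceil t\omega^\eta\rceil$. The numbers $A+\max x-x_c$, listed by decreasing $c$, form a partition $\nu$. Our condition says that the letters in $J$ describe a standard tableau of skew shape $\lambda/\nu$, for some $\lambda$ with $d$ parts. There are at most $f^\lambda/f^\nu$ such tableaux for each $\lambda$. By Proposition~\ref{prop:young}, with $G=O(t\log\omega)$, the conditional probability is at most
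  \[
  \frac{d^{-m-|\nu|}\sum_\lambda f^\lambda}{d^{-|\nu|}f^\nu}\le\exp\left(-\frac{d^2}{4}\log\frac{L}{t^2}+\frac{d^2}{2}\log\frac At+O(t^2)\right).
  \]
  We conclude by noting that $(1-3\eta)^3/4-\eta/2\ge1/4-11\eta/4$.
\end{proof}

We say that a skeleton is \tdef{tame} if $Z(\sigma)\le30\eta^{-1}t^2\log\omega$. Piece $j$ is \tdef{rising} if $b_j<s$, and \tdef{falling} otherwise. A \tdef{run} is a maximal sequence of consecutive pieces of the same kind.

A rising piece followed by a falling one contributes at least $s$ to $X$. Together with Proposition~\ref{prop:mixing}, this shows that a tame skeleton has the following properties:
\begin{itemize}
\item it has $O(\log\omega)$ runs;
\item its rising pieces have $O(t^2\log\omega)$ vertical steps in total, and its falling pieces have $O(t^2\log\omega)$ horizontal steps in total.
\end{itemize}
A run is \tdef{long} if it has at least $\omega^{1-\eta}$ pieces. A skeleton has \tdef{two peaks} if some long falling run precedes some long rising run.

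\begin{prop} \label{prop:peaks}
  Let $\sigma$ be the skeleton of a $t$-stack sortable permutation. If $\sigma$ is tame, then $P(\sigma)\le q^2$. If it also has two peaks, then $P(\sigma)\le q^3$.
\end{prop}
\begin{proof}
  We exhibit disjoint intervals of $L$ letters, whose positions depend only on $\sigma$. On each of them, given all earlier letters, a necessary condition for legality holds with probability at most $q$.

  \emph{The last $L$ letters.} At any time during the reading of a legal word, the number of letters $c$ still to be read is the number of cells in column $c$ of the current shape and of the shapes still to be appended. It is therefore non-increasing in $c$. We can thus apply Proposition~\ref{prop:ballot} with $x=0$ to the reversed word, after reversing the alphabet.

  \emph{The $L$ letters following a rising run $U$ with $k\ge\omega^{1-2\eta}$ pieces.} We call a row \emph{recent} if it is appended during or after $U$. At least $ks/2$ cells are appended during $U$. By \eqref{eq:small}, only $O(t^2\log\omega)$ letters are read during $U$. In particular, at least $ks/4\ge2L$ letters follow $U$, so our interval is disjoint from the last $L$ letters.

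  The rows of length at most $(1-\eta)t$ contain at most $I/\eta$ cells in total. Hence at least $ks/(4t)$ rows appended during $U$ are longer than $(1-\eta)t$. If the recent rows had no cell left in some column of $J$ after $U$, they would have none in any later column either. At least $(\eta t-1)ks/(4t)$ of their cells would then have been deleted, which is more than $L+O(t^2\log\omega)$. Therefore, throughout our interval, every letter in $J$ deletes a cell of a recent row.

  Let $x_c$ be the number of cells in column $c$ of the recent rows at the end of $U$, plus the number of cells in column $c$ of all shapes appended after $U$. It depends only on $\sigma$ and on earlier letters, and it is non-increasing in $c$. For $c\in J$, the number $x_c-N_c(i)$ counts the cells in column $c$ of the current recent rows and of the shapes still to be appended. It is thus non-increasing in $c$ as well.

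  It remains to bound the variation of $x$ on $J$. By averaging, there is a column $c'\in((1-2\eta)t,(1-\eta)t]$ from which only $O(t\log\omega)$ cells are deleted during $U$. Furthermore, at most $I/(\eta t)=O(t\log\omega)$ appended rows have a length in $[\eta t,(1-\eta)t]$. Hence $x_c-x_{c'}=O(t\log\omega)$ for all $c\in J$, and Proposition~\ref{prop:ballot} applies.

  \emph{Conclusion.} The boundary has $n$ horizontal steps, so a tame skeleton has a rising run of $\Omega(\omega/\log\omega)$ pieces. This gives two intervals.

  Now suppose that a long falling run $D$ precedes a long rising run $U_2$. The boundary never goes above the diagonal, so at least $s\omega^{1-\eta}$ horizontal steps occur before the end of $D$. Hence $D$ is preceded by a rising run $U_1$ of $\Omega(\omega^{1-\eta}/\log\omega)$ pieces, which is more than $\omega^{1-2\eta}$. At least $s\omega^{1-\eta}-r\ge L$ letters are read during $D$. The intervals following $U_1$ and $U_2$ are thus disjoint, and we have three intervals.
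\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}(b)]
  We use Proposition~\ref{prop:master} and \eqref{eq:small}. If $\sigma$ is not tame, then $e^{-\eta Z(\sigma)/30}\le\exp(-t^2\log\omega)$. If it is tame, then $P(\sigma)^{1-\eta}\le\exp(-(1/2-7\eta)t^2\log\omega)$ by Proposition~\ref{prop:peaks}. Since $\eta$ is arbitrarily small, this matches \eqref{eq:lower}.
\end{proof}

To obtain the shape, we need one more ingredient. Given $\varepsilon>0$, we say that a sequence is \tdef{$\varepsilon$-decreasing} if, for every $v$, at most $\varepsilon n$ of its $v$ largest entries lie outside its first $v$ positions.

\begin{prop} \label{prop:decreasing}
  For every $\varepsilon>0$, there is $\varepsilon'>0$ with the following property. For $n'\le n$, at most $Q^{n'}e^{-\varepsilon'n}$ permutations of length $n'$ have width at most $t$ without being $\varepsilon$-decreasing.
\end{prop}
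\begin{proof}
  A permutation of width at most $t$ is given by its shape $\alpha$, its level word and one of $w(\alpha)$ choices. By Proposition~\ref{prop:weights}, at most $2Q^{n'}e^{-\kappa\varepsilon n/4}$ of them have $\irr(\alpha)>\varepsilon n/4$.

  Let $N_c(v)$ be the number of entries of level $c$ among the $v$ largest. For a uniform word, the probability that $\sum_c|N_c(v)-v/t|>\varepsilon n/4$ for some $v$ is at most $n2^te^{-\varepsilon^2n/32}$, by Hoeffding's inequality applied to each choice of signs. By Proposition~\ref{prop:weights} again, this case concerns at most $2Q^{n'}n2^te^{-\varepsilon^2n/32}$ permutations. We now show that all other permutations are $\varepsilon$-decreasing.

  Given $v$, let $\beta$ be formed by top rows of $\alpha$, with $v-t<|\beta|\le v$. If $k$ rows of $\beta$ are longer than $t/2$, then $\sum_c|h_c(\beta)-k|\le\irr(\alpha)$. It follows that $\sum_c|h_c(\beta)-v/t|\le2\irr(\alpha)+t$. The $v$ largest entries occupy the top $N_c(v)$ cells of each column $c$. Hence all but at most $3\varepsilon n/4+t$ of them lie in $\beta$.

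  Let $R$ be the feeding that created the last row of $\beta$. The entries in $\beta$ are among the first $R$ entries. By Proposition~\ref{prop:extend}(i), at most $t$ of the first $R$ entries lie outside $\beta$, so $R\le v+t$. Therefore at most $3\varepsilon n/4+2t\le\varepsilon n$ of the $v$ largest entries lie outside the first $v$ positions.
\end{proof}

We are now ready to determine the limit shape.

\begin{proof}[Proof of Theorem~\ref{thm:shape}(b)]
  We take $\eta=1/200$, so that $q^{3(1-\eta)}\le\exp(-0.7\,t^2\log\omega)$. We compare Propositions~\ref{prop:master} and~\ref{prop:peaks} with \eqref{eq:lower}. With probability tending to $1$, the skeleton of $\pi$ is tame and does not have two peaks.

  In this case, there is an index $j$ such that all long rising runs lie within the first $j$ pieces, and all long falling runs lie after them. The other runs have $O(\omega^{1-\eta}\log\omega)$ pieces in total. Hence $v_j+(n-p_j)\le k_0$ for some $k_0=O(n\omega^{-\eta}\log\omega)$ independent of $\pi$. The subsequence $\Sigma_j$ thus contains all but at most $k_0$ entries of $\pi$, and it has width at most $t$.

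  Fix $\varepsilon>0$. We count the permutations with a subsequence of length at least $n-k_0$ that has width at most $t$ and is not $\varepsilon$-decreasing. By Proposition~\ref{prop:decreasing}, their number is at most
  \[
  \sum_{k\le k_0}\binom nk^2k!\;Q^{n-k}e^{-\varepsilon'n}\le Q^ne^{-\varepsilon'n}\sum_{k\le k_0}\left(\frac{e^2\omega n}{k}\right)^k=Q^ne^{-\varepsilon'n+o(n)},
  \]
  since $k_0\log\omega=o(n)$. On the other hand, $W_t(n)\ge Q^ne^{-o(n)}$ by \eqref{eq:lower}.

  Therefore, with probability tending to $1$, the sequence $\Sigma_j$ is $\varepsilon$-decreasing, and $\pi$ is then $2\varepsilon$-decreasing. It follows that $\mu_\pi([0,x]\times[1-x,1])$ tends to $x$ in probability, uniformly in $x\in[0,1]$. The only probability measure with uniform marginals giving these values is the uniform measure on the antidiagonal.
\end{proof}

\section{Discussion}

Our results leave the shape undetermined in two ranges. The first one is the critical window $t\sim c\sqrt n$. Is there a one-parameter family of limit shapes joining the square to the antidiagonal? For longest increasing subsequences, the analogous lower-tail problem is solved by a variational principle on partitions \cite{dz}. Here the shapes are compositions, and the constant in Theorem~\ref{thm:count}(a) may depend on the order of their rows.

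The second range is $t=O(n^{1/3})$, which includes fixed $t$. The error term $n\log t/t$ in Proposition~\ref{prop:master} is then at least comparable to the cost of a ballot condition, so our argument no longer excludes a second peak. We do not know whether the transition in Theorem~\ref{thm:shape} is the only one. In particular, for large fixed $t$, does a random $t$-stack sortable permutation have a positive proportion of inversions? An answer by our method would require the exact growth rate instead of the approximation $t^2/e$.

Finally, our decomposition is an injection, which is all that estimates require. For $t=2$, the decomposition in \cite{fang} is exact and leads to fighting fish. It would be interesting to read these objects directly on the tableaux along the boundary, and to see what replaces them for $t\ge3$.

\end{document}
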